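\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\zbar}{\bar z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Fields of quasiconformal mappings]{Fields of quasiconformal mappings and\\ measurable nonlinear Beltrami equations}
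\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiconformal mappings, nonlinear Beltrami equation, laminates}
\subjclass[2020]{Primary 30C62; Secondary 35J60, 35J46}

\begin{document}

\begin{abstract}
\noindent We prove that every field $\{\phi_a\}_{a\in\C}$ of $K$-quasiconformal mappings solves exactly one nonlinear Beltrami equation $\partial_{\zbar}f=\cH(z,\partial_zf)$, without any smoothness assumption. Every equation arises in this way, and the correspondence is one-to-one precisely when $K\le\sqrt2$. The map $a\mapsto\partial_z\phi_a(z)$ is a homeomorphism for almost every $z$ if $K<(3+\sqrt{17})/4$, but for each $K>1+\sqrt2$ it can fail to be injective for a set of points $z$ of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A linear Beltrami equation can be recognized from its homeomorphic solutions. If the nonzero members of a two-dimensional real vector space are all $K$-quasiconformal in $\C$, then they solve exactly one uniformly elliptic equation $\partial_{\zbar}f=\mu\,\partial_zf+\nu\,\overline{\partial_zf}$ with measurable coefficients. The question came from the study of $G$-compactness \cite{GIKMS} and was settled in \cite{AN}, \cite{AJ}; see also \cite[Theorem 16.6.6]{AIM}.

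Astala, Clop, Faraco and J\"a\"askel\"ainen \cite{ACFJ} took up the same problem for
\begin{equation}\label{eq}
\partial_{\zbar}f(z)=\cH(z,\partial_zf(z))\qquad\text{for a.e. }z\in\C.
\end{equation}
Solutions are always taken in $W^{1,2}_{\loc}(\C)$. We call $\cH:\C\times\C\to\C$ a \emph{structure function with constant} $k<1$ if
\begin{enumerate}[(H1)]
\item for a.e.\ $z$, the map $w\mapsto\cH(z,w)$ is $k$-Lipschitz and $\cH(z,0)=0$;
\item for every $w$, the map $z\mapsto\cH(z,w)$ is measurable.
\end{enumerate}
Structure functions that differ only for $z$ in a null set are identified. Throughout, $K=\frac{1+k}{1-k}$. By (H1) the difference of two solutions is $K$-quasiregular. The next two notions are from \cite{ACFJ}.

\begin{defn}[Uniqueness property]
$\cH$ has the \emph{uniqueness property} if, whenever $z_0\ne z_1$ and $w_0\ne w_1$, exactly one homeomorphic solution of \eqref{eq} takes $z_0$ to $w_0$ and $z_1$ to $w_1$.
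\end{defn}

\begin{defn}[Field]
A \emph{$K$-field} is a family $\cF=\{\phi_a\}_{a\in\C}$ of maps $\C\to\C$ such that $\phi_0\equiv0$, $\phi_a(0)=0$, $\phi_a(1)=a$, and $\phi_a-\phi_b$ is $K$-quasiconformal for all $a\neq b$. It is a \emph{field of} $\cH$ if every $\phi_a$ solves \eqref{eq}.
\end{defn}

If $\cH$ has the uniqueness property, its homeomorphic solutions fixing $0$, together with the zero map, form a field $\cF_\cH$. The main result of \cite{ACFJ}, Theorem 1.5 there, says that $\cF_\cH$ determines $\cH$ if $\cH$ is \emph{regular}. Besides the uniqueness property, this requires a H\"older condition in $z$ and local H\"older continuity of $D_w\cH$ in $(z,w)$. The proof rests on the Schauder estimates and Jacobian bounds of \cite{ACFJK}. The authors of \cite{ACFJ} ask how little regularity suffices for a correspondence between fields and equations, and note that for a general field even the ellipticity and measurability of an associated $\cH$ are unclear. Our first theorem shows that no regularity is needed.

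\begin{thm}\label{main}
Let $\cF=\{\phi_a\}$ be a $K$-field. There is a structure function $\cH_\cF$ with constant $k$ such that, for all $z$ outside one null set,
\begin{enumerate}[\upshape(a)]
\item every $\phi_a$ is differentiable at $z$, and $\partial_{\zbar}\phi_a(z)=\cH_\cF(z,\partial_z\phi_a(z))$;
\item the gradient map $F_z(a):=\partial_z\phi_a(z)$ is continuous and has dense image in $\C$.
\end{enumerate}
If $\cH$ is any function continuous in $w$ such that every $\phi_a$ solves \eqref{eq}, then $\cH=\cH_\cF$. In particular, $\cH_{\cF_\cH}=\cH$ for every structure function with the uniqueness property.
\end{thm}

For a linear field $F_z$ is linear, so (b) makes it invertible. Thus the theorem contains the linear result quoted above, which is not used in the proof.

The uniqueness property can be dropped as well. By \cite[Theorem 1.1]{ACFJS}, it holds if the Lipschitz constant $k(z)$ of $\cH(z,\cdot)$ satisfies
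\begin{equation}\label{atinfty}
\limsup_{|z|\to\infty}k(z)<3-2\sqrt2,
\end{equation}
while for each $k>3-2\sqrt2$ some structure function with constant $k$ has two homeomorphic solutions fixing $0$ and $1$. The value $k=3-2\sqrt2$, that is $K=\sqrt2$, is not covered by that theorem. The following result includes it and describes the correspondence for all $K$.

\begin{thm}\label{corr}
The map $\cF\mapsto\cH_\cF$ takes the set of $K$-fields onto the set of structure functions with constant $k$. Moreover:
\begin{enumerate}[\upshape(a)]
\item every homeomorphic solution of \eqref{eq} fixing $0$ belongs to a field of $\cH$;
\item $\cH$ has exactly one field if and only if it has the uniqueness property;
\item the map $\cF\mapsto\cH_\cF$ is a bijection if and only if $K\le\sqrt2$.
\end{enumerate}
\end{thm}

Together, the two theorems show that every structure function is determined by the homeomorphic solutions of its equation.

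The route taken in \cite[Theorem 1.6]{ACFJ} is to prove that, for regular $\cH$, each $F_z$ is a homeomorphism. For linear equations this is true for almost every $z$, whatever the ellipticity and with no smoothness. One would therefore expect to be able to replace ``dense image'' by ``homeomorphism'' in Theorem \ref{main}. This is correct for small $K$ and false for large $K$.

\begin{thm}\label{grad}\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $K<1+\sqrt2$, then for every $K$-field $F_z$ is proper and onto $\C$ for a.e.\ $z$.
\item If $K<\frac14(3+\sqrt{17})=1.78\ldots$, then for every $K$-field $F_z$ is a homeomorphism of $\C$ for a.e.\ $z$.
\item For every $K>1+\sqrt2$ there is a structure function $\cH$ with constant $k$, vanishing for $z$ outside a square and having the uniqueness property, such that the gradient map $F_z$ of $\cF_\cH$ is constant on a line segment for every $z$ in a set of positive measure.
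\end{enumerate}
\end{thm}

In particular, for $K\le\sqrt2$ the linear picture survives in full. We do not determine the exact threshold for injectivity, which lies between the constants in (b) and (c); see Remark \ref{gap}.

Theorem \ref{main} is proved by freezing the equation at a Lebesgue point, a familiar device in homogenization. The essential point is that the member of the field is chosen anew at each scale. The passage from elliptic sets of matrices to Beltrami equations by Kirszbraun's theorem is as in \cite{FS}, \cite{ACFJ}. Parts (a) and (b) of Theorem \ref{grad} use Astala's theorem \cite{As}. They borrow the use of positive and negative moments from the theory of stochastic flows \cite{Ku}, and the role of integrable distortion from \cite{IS}. Part (c) runs two staircase laminates of the kind introduced in \cite{Fa}, \cite{AFS} at the same time, inside a branching process in the parameter plane.

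Section 2 collects estimates valid for all fields. Theorems \ref{main}, \ref{corr} and \ref{grad} are proved in Sections 3, 4 and 5, respectively.

\section{Fields}

\noindent We write $\D_R=\D(0,R)$. A real-linear map $Ah=A_+h+A_-\bar h$ is identified with $(A_+,A_-)\in\C^2$, and $|A|=|A_+|+|A_-|$. Let $\cQ_K$ be the set of $K$-quasiconformal maps of $\C$ that fix $0$. We use three standard facts.
\begin{enumerate}[(Q1)]
\item Every $g\in\cQ_K$ is $\eta_K$-quasisymmetric, with $\eta_K(t)=C(K)\max\{t^K,t^{1/K}\}$. The sets $\{g\in\cQ_K: 1/M\le|g(1)|\le M\}$ are compact under locally uniform convergence \cite[Corollary 3.10.4, Theorem 3.9.4]{AIM}.
\item For $g\in\cQ_K$ and $1\le p<\frac{2K}{K-1}$ we have $\|Dg\|_{L^p(\D_\rho)}\le C(K,p,\rho)|g(1)|$; see \cite{As}, \cite[Corollary 13.2.4]{AIM}.
\item A $K$-quasiregular map of $\C$ factors as $P\circ g$, with $P$ entire and $g\in\cQ_K$ \cite[Theorem 5.5.1]{AIM}. If the map has polynomial growth, then $P$ is a polynomial by (Q1). If it stays within bounded distance of a quasiconformal map, then a comparison of winding numbers gives $\deg P=1$, so it is quasiconformal.
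\end{enumerate}

The first lemma is essentially \cite[Proposition 2.1]{ACFJ}.

\begin{lem}\label{bilip}
For a $K$-field and $z_0\ne z_1$, the map $a\mapsto\phi_a(z_1)-\phi_a(z_0)$ is a bi-Lipschitz homeomorphism of $\C$ onto itself. Every sequence of $K$-fields has a subsequence converging to a $K$-field, locally uniformly in $(a,z)$.
\end{lem}

\begin{proof}
Applying (Q1) to $\phi_a-\phi_b$ gives the bi-Lipschitz bounds. The image is therefore closed, and it is open by invariance of domain. The second claim follows from $|\phi_a(z)-\phi_b(z)|\le\eta_K(|z|)|a-b|$, (Q1) and the Arzel\`a--Ascoli theorem.
\end{proof}

With $z=x+iy$, set $\delta_rg(z)=(g(z+r)-g(z))/r$ for $r>0$, and $\delta_0g=\partial_xg$.

\begin{lem}\label{moments}
Let $g\in\cQ_K$, $0\le r\le1$, $1\le p<\frac{2K}{K-1}$ and $1\le q<\frac2{K-1}$. Then
\[
\|\delta_rg\|_{L^p(\D_\rho)}\le C(K,p,\rho)\,|g(1)|,\qquad
\|1/\delta_rg\|_{L^q(\D_\rho)}\le C(K,q,\rho)/|g(1)|.
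\]
\end{lem}

\begin{proof}
We may assume that $g(1)=1$ and, by Fatou's lemma, that $r>0$. The first bound follows from (Q2) and Minkowski's inequality. Quasisymmetry gives $|\delta_rg(z)|^2\ge c\fint_{\D(z,r)}J_g$. By Jensen's inequality and a change of variables,
\[
\int_{\D_\rho}|\delta_rg|^{-q}\le C\int_{\D_{\rho+1}}J_g^{-q/2}=C\int_{g(\D_{\rho+1})}J_{g^{-1}}^{1+q/2}.
\]
Since $2+q<\frac{2K}{K-1}$ and $g(\D_{\rho+1})\subset\D_{\eta_K(\rho+1)}$, it remains to apply (Q2) to $g^{-1}$.
\end{proof}

Next we show that one exceptional set serves the whole field.

\begin{prop}\label{diff}
Let $\{\phi_a\}$ be a $K$-field. For all $z$ outside a null set, $a\mapsto D\phi_a(z)$ is defined and continuous on $\C$, and
\begin{equation}\label{unifdiff}
\sup_{|a|\le R}|\phi_a(z+h)-\phi_a(z)-D\phi_a(z)h|=o(|h|)\quad\text{as }h\to0
\end{equation}
for every $R$. Moreover, for some $\beta=\beta(K)>0$,
\begin{equation}\label{holder}
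\int_{\D_\rho}\big\|a\mapsto D\phi_a(z)\big\|_{C^\beta(\D_R)}\,dA(z)\le C(K,\rho,R).
\end{equation}
\end{prop}

\begin{proof}
Fix $2<p<\frac{2K}{K-1}$ and $0<\beta<1-2/p$. By (Q2),
\[
\int_{\D_\rho}|D\phi_a-D\phi_b|^p\le C|a-b|^p .
\]
The exponent exceeds the dimension of the parameter space, so Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY} applies. It gives a measurable function $\Psi(z,a)$, continuous in $a$, such that $\Psi(\cdot,a)=D\phi_a$ a.e.\ for each $a$, and
\[
\int_{\D_\rho}\|\Psi(z,\cdot)\|^p_{C^\beta(\D_R)}\,dA(z)\le C(K,\rho,R).
\]
Almost every $z$ is an $L^p$-Lebesgue point of $z\mapsto\Psi(z,\cdot)\in C(\overline{\D}_R)$ for all integers $R$. For such $z$, $|a|\le R$ and $|h|=r$, Morrey's inequality gives
\[
|\phi_a(z+h)-\phi_a(z)-\Psi(z,a)h|\le Cr\Big(\fint_{\D(z,r)}\|\Psi(\zeta,\cdot)-\Psi(z,\cdot)\|_{C(\overline\D_R)}^p\,dA(\zeta)\Big)^{1/p},
\]
and the right side is $o(r)$. Hence $D\phi_a(z)=\Psi(z,a)$ for all $a$, and both claims follow.
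\end{proof}

\section{From fields to equations}

\noindent We need two simple lemmas. The first is the usual Caccioppoli argument. The second uses the quasiregularity of increments of solutions to autonomous equations, as in \cite[Proposition 2.1]{ACFJK}.

\begin{lem}\label{stab}
Let $\cH$ be a structure function. Suppose that $f_n\in W^{1,2}_{\loc}(\C)$ converge locally uniformly to $f$, and that $e_n=\partial_{\zbar}f_n-\cH(z,\partial_zf_n)\to0$ in $L^2_{\loc}$. Then $Df_n\to Df$ in $L^2_{\loc}$, and $f$ solves \eqref{eq}.
\end{lem}

\begin{proof}
Put $u=f_n-f_m$, so that $|\partial_{\zbar}u|\le k|\partial_zu|+|e_n-e_m|$. For real $\psi\in C_0^\infty(\C)$, the identity $\|\partial_z(\psi u)\|_2=\|\partial_{\zbar}(\psi u)\|_2$ gives
\[
(1-k)\|\psi\,\partial_zu\|_2\le\|u\nabla\psi\|_2+\|\psi(e_n-e_m)\|_2 .
\]
Thus $(Df_n)$ is a Cauchy sequence in $L^2_{\loc}$, and we can pass to the limit in the equation.
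\end{proof}

\begin{lem}\label{liouville}
If $H:\C\to\C$ is $k$-Lipschitz and $f\in\cQ_K$ solves $\partial_{\zbar}f=H(\partial_zf)$, then $f$ is real-linear.
\end{lem}

\begin{proof}
For $h\neq0$, the map $f(\cdot+h)-f$ is quasiregular, has polynomial growth and omits $0$. The polynomial in (Q3) then has no zeros, so the map is constant. Hence $f(z+h)=f(z)+f(h)$ for all $z$ and $h$, and $f$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $z$ as in Proposition \ref{diff}, let $\cG(z)\subset\C^2$ be the closure of $\{D\phi_a(z):a\in\C\}$. By continuity it is enough to use rational $a$, that is, $a\in\mathbb Q+i\mathbb Q$. After discarding another null set we therefore have
\begin{equation}\label{ell}
|A_--B_-|\le k|A_+-B_+|\qquad\text{for all }A,B\in\cG(z),
\end{equation}
and $0\in\cG(z)$. So $\cG(z)$ is the graph of a $k$-Lipschitz function on a closed subset of $\C$. We claim that, for a.e.\ $z$, this subset is all of $\C$.

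The function $d(z,A)=\dist(A,\cG(z))$ is measurable in $z$, is $1$-Lipschitz in $A$, and satisfies $d(z,A)\le|A|$. Almost every $z_0$ is a Lebesgue point of $d(\cdot,A)$ for all $A$ in a countable dense set. Fix such a $z_0$ at which \eqref{ell} holds. Covering $\{|A|\le M\}$ by finitely many small balls, we see that
\[
d_M(z):=\sup_{|A|\le M}|d(z,A)-d(z_0,A)|\quad\text{satisfies}\quad\lim_{r\to0}\fint_{\D(z_0,r)}d_M^2=0
\]
for every $M$. By Kirszbraun's theorem, $\cG(z_0)$ lies in the graph of a $k$-Lipschitz map $H:\C\to\C$. Note that $w\mapsto w+H(w)$ is injective and fixes $0$.

Let $w\neq0$ and $\xi=w+H(w)$, and let $r_n\to0$. By Lemma \ref{bilip} there are $a_n\in\C$ such that the maps
\[
f_n(h)=\frac{\phi_{a_n}(z_0+r_nh)-\phi_{a_n}(z_0)}{r_n}
\]
satisfy $f_n(1)=\xi$. We have no bound on $a_n$, and none is needed. Indeed $f_n\in\cQ_K$, so along a subsequence $f_n\to f\in\cQ_K$ locally uniformly, and $(Df_n)$ is bounded in $L^p_{\loc}$ for some $p>2$. Since $Df_n(h)\in\cG(z_0+r_nh)$ for a.e.\ $h$,
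\[
d(z_0,Df_n(h))\le d_M(z_0+r_nh)+|Df_n(h)|\,\mathbf 1_{\{|Df_n(h)|>M\}}.
\]
Letting $n\to\infty$ and then $M\to\infty$, we find that $d(z_0,Df_n)\to0$ in $L^2_{\loc}$.

Now $|A_--H(A_+)|\le d(z_0,A)$ for every $A$, so Lemma \ref{stab} applies to the structure function $H$. It shows that $Df_n\to Df$ in $L^2_{\loc}$, and so $Df\in\cG(z_0)$ a.e. By Lemma \ref{liouville}, $Df$ is a constant $(w',H(w'))\in\cG(z_0)$. Finally $w'+H(w')=f(1)=\xi$, so $w'=w$. This proves the claim.

Define $\cH_\cF(z,\cdot)$ as the function whose graph is $\cG(z)$, and as $0$ for the exceptional $z$. Then (H1), (a) and (b) hold. Enumerate the rational parameters, and let $a_j(z)$ be the first one with $|F_z(a_j(z))-w|<1/j$. Then $\cH_\cF(z,w)=\lim_j\partial_{\zbar}\phi_{a_j(z)}(z)$ for a.e.\ $z$, which gives (H2).

If every $\phi_a$ solves \eqref{eq}, then for a.e.\ $z$ the functions $\cH(z,\cdot)$ and $\cH_\cF(z,\cdot)$ agree at the points $F_z(a)$ with $a$ rational. These points are dense, so the two functions coincide when both are continuous.
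\end{proof}

\begin{rem}
The proof gives a formula for $\cH_\cF$, because the limit $f$ does not depend on the subsequence. Given $\xi$, define $a(r)$ by $\phi_{a(r)}(z+r)-\phi_{a(r)}(z)=r\xi$. For a.e.\ $z$ and all $\xi$,
\[
\xi^*=\lim_{r\to0}\frac{\phi_{a(r)}(z+ir)-\phi_{a(r)}(z)}{ir}\quad\text{exists, and}\quad
\cH_\cF\Big(z,\frac{\xi+\xi^*}2\Big)=\frac{\xi-\xi^*}2 .
\]
\end{rem}

\section{From equations to fields}

\noindent Without the uniqueness property, the homeomorphic solutions need not form a field. They are, however, covered by fields.

\begin{prop}\label{exist}
Every structure function $\cH$ with constant $k$ has a $K$-field. It can be chosen to contain any given homeomorphic solution that fixes $0$.
\end{prop}

\begin{proof}
Let $\chi$ be the given solution, or the identity if none is given, and let $\mu$ be its Beltrami coefficient. For $R>0$, put $\cH_R(z,w)=\cH(z,w)$ if $|z|<R$, and $\cH_R(z,w)=\mu(z)w$ otherwise.

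Let $\cS$ be the Beurling transform. Choose $2<p<\frac{2K}{K-1}$ so close to $2$ that $k\|\cS\|<1$ on both $L^p$ and $L^{p'}$. For $c\in\C$, the map
\[
\Phi_c(\omega)=\cH_R(z,c\,\partial_z\chi+\cS\omega)-c\,\partial_{\zbar}\chi
\]
satisfies $\Phi_0(0)=0$ and $|\Phi_c(\omega)-\Phi_{c'}(\omega)|\le2|c-c'|\,|\partial_z\chi|\mathbf 1_{\D_R}$. It is a contraction of $L^p\cap L^{p'}$, and its fixed point $\omega_c$ depends on $c$ in a Lipschitz way. The Cauchy transforms $u_c$ of $\omega_c$ are therefore continuous, with $\|u_c-u_{c'}\|_\infty\le M|c-c'|$ for some $M$.

The maps $\psi_c=c\chi+u_c-u_c(0)$ solve the equation given by $\cH_R$, and $\psi_0=0$. If $\chi$ solves \eqref{eq}, then $\omega_1=0$ and $\psi_1=\chi$. For $c\ne c'$, the difference $g=\psi_c-\psi_{c'}$ is $K$-quasiregular and
\[
|g-(c-c')\chi|\le2M|c-c'|.
\]
So $g\in\cQ_K$ by (Q3). At a point $z_1$ with $|\chi(z_1)|=2M+1$, the value $|g(z_1)|$ is comparable to $|c-c'|$. By (Q1), so is $|g(1)|$. Hence $c\mapsto\psi_c(1)$ is bi-Lipschitz, and thus a bijection of $\C$. Indexed by their values at $1$, the maps $\psi_c$ form a $K$-field of $\cH_R$.

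Let $R\to\infty$. By Lemmas \ref{bilip} and \ref{stab}, a subsequence of these fields converges to a $K$-field of $\cH$. If $\chi$ is a solution, it belongs to all of them, and so to the limit.
\end{proof}

\subsection{The endpoint $K=\sqrt2$}
The proof in \cite{ACFJS} for $K<\sqrt2$ compares growth at infinity. At the endpoint we also need to know which maps have extremal growth.

\begin{lem}\label{rigid}
Let $g\in\cQ_K$. Then either $|g(z)|/|z|^{1/K}\to\infty$ as $z\to\infty$, or every sequence $R_n\to\infty$ has a subsequence along which $R_n^{-1/K}g(R_nz)\to c\,z|z|^{1/K-1}$ locally uniformly, for some $c\ne0$.
\end{lem}

\begin{proof}
Let $S(r)=|g(\D_r)|$, and let $\partial_\tau$ be the unit tangential derivative. For a.e.\ $r$, the isoperimetric, Cauchy--Schwarz and distortion inequalities give Morrey's classical estimate
\begin{equation}\label{iso}
4\pi S(r)\le\Big(\int_{|z|=r}|\partial_\tau g|\Big)^2\le2\pi r\int_{|z|=r}|\partial_\tau g|^2\le2\pi rK\,S'(r).
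\end{equation}
Thus $r^{-2/K}S(r)$ increases to a limit $L\in(0,\infty]$. By (Q1), $|g(z)|^2$ is comparable to $S(|z|)$. So if $L=\infty$, the first alternative holds.

If $L<\infty$, a subsequence of the rescaled maps converges to some $G\in\cQ_K$ with $|G(\D_r)|=Lr^{2/K}$ for all $r$. For $G$, all three inequalities in \eqref{iso} are equalities for a.e.\ $r$. The first two say that $G$ takes $\{|z|=r\}$ onto a round circle with constant speed, so that $G(re^{i\theta})=b(r)+c(r)e^{i\theta}$. The third says that a.e.\ the distortion equals $K$ and the tangential direction is a direction of maximal stretching. That is, $\partial_\theta G=iKr\,\partial_rG$. Comparing Fourier coefficients in $\theta$ gives $b'=0$ and $Krc'=c$. Since $G(0)=0$, we obtain $b=0$ and $c(r)=c(1)r^{1/K}$.
\end{proof}

\begin{prop}\label{endpoint}
If $K=\sqrt2$, the difference of two homeomorphic solutions of \eqref{eq} is constant or injective.
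\end{prop}

\begin{proof}
We may assume that the solutions $f_1,f_2$ fix $0$. Write $f_1-f_2=P\circ g$ as in (Q3). By (Q1), $f_j(z)=O(|z|^K)$ and $|g(z)|\ge c|z|^{1/K}$ for large $z$. Hence $\deg P\le K^2=2$, and we must exclude $\deg P=2$.

Suppose that $\deg P=2$. Then $g(z)=O(|z|^{K/2})=O(|z|^{1/K})$. By Lemma \ref{rigid}, along some sequence $R_n\to\infty$,
\[
R_n^{-K}(f_1-f_2)(R_nz)\to c\,z^2|z|^{K-2},\qquad c\ne0.
\]
Now apply Lemma \ref{rigid} to $f_j^{-1}$ and the sequence $R_n^K$. Along a subsequence we get $R_n^{-K}f_j(R_nz)\to c_jz|z|^{K-1}$, where $c_j=0$ in the first alternative. So the nonzero even function $c\,z^2|z|^{K-2}$ equals the odd function $(c_1-c_2)z|z|^{K-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
By Theorem \ref{main}, $\cF$ is a field of $\cH$ exactly when $\cH_\cF=\cH$. So surjectivity and (a) are the content of Proposition \ref{exist}.

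For (b), the uniqueness property clearly allows only one field. Conversely, let $\{\phi_a\}$ be the only field of $\cH$. By (a), the homeomorphic solutions are exactly the maps $\phi_a+c$ with $a\ne0$ and $c\in\C$. Lemma \ref{bilip} then gives the uniqueness property.

For (c), let $K\le\sqrt2$, so that $\cH$ also has constant $3-2\sqrt2$. If $\{\phi_a\}$ and $\{\tilde\phi_a\}$ are fields of $\cH$, then $\phi_a-\tilde\phi_a$ vanishes at $0$ and $1$. By Proposition \ref{endpoint} it vanishes identically. For $K>\sqrt2$, the example of \cite{ACFJS} quoted after \eqref{atinfty} lacks the uniqueness property, so by (b) it has more than one field.
\end{proof}

\section{The gradient map}

\subsection{Small distortion}
Fix a $K$-field. For $z$ outside a null set, put
\[
G_z(a)=\partial_x\phi_a(z)=F_z(a)+\cH_\cF(z,F_z(a)),\qquad G_{z,r}(a)=\delta_r\phi_a(z).
\]
Since $w\mapsto w+\cH_\cF(z,w)$ is a homeomorphism of $\C$, it suffices to study $G_z$. By Lemma \ref{bilip}, each $G_{z,r}$ with $r>0$ is a bi-Lipschitz homeomorphism of $\C$ fixing $0$. By \eqref{unifdiff}, $G_{z,r}\to G_z$ locally uniformly as $r\to0$.

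\begin{proof}[Proof of Theorem \ref{grad}\,(a)]
The assumption means that $\frac{K-1}{2K}+\frac{K-1}2<1$. So Lemma \ref{moments} holds for some pair of conjugate exponents $p,q$. Given $R$, let $a_j=Re^{2\pi ij/2^n}$ and
\[
V_n(z)=\sum_{j=1}^{2^n}\Big|\log\frac{|G_z(a_j)|}{|G_z(a_{j-1})|}\Big|
\le\sum_{j=1}^{2^n}|G_z(a_j)-G_z(a_{j-1})|\Big(\frac1{|G_z(a_j)|}+\frac1{|G_z(a_{j-1})|}\Big).
\]
Apply Lemma \ref{moments} to $\phi_{a_j}-\phi_{a_{j-1}}$ and to $\phi_{a_j}$. H\"older's inequality gives
\[
\int_{\D_\rho}V_n\le\frac CR\sum_j|a_j-a_{j-1}|\le C,
\]
with $C$ independent of $n$ and $R$. The functions $V_n$ increase to a limit $V$. By continuity of $G_z$,
\[
m_z(R):=\min_{|a|=R}|G_z(a)|\ge e^{-V(z)}|G_z(R)|.
\]
Using Lemma \ref{moments} once more, we get $\int_{\D_\rho}\log^+(R/m_z(R))\,dA(z)\le C$. By Fatou's lemma, for a.e.\ $z$ the numbers $m_z(R)$, $R\in\mathbb N$, are unbounded.

A homeomorphism of $\C$ fixing $0$ attains its minimum modulus over $\{|a|\ge R\}$ on $\{|a|=R\}$. Applying this to $G_{z,r}$ and letting $r\to0$ gives $|G_z(a)|\ge m_z(R)$ for $|a|\ge R$. Thus $G_z$ is proper. Its image is then closed, and it is dense by Theorem \ref{main}.
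\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}\,(b)]
The assumption means that $K<2$ and $2K^2-3K-1<0$. Hence we can choose $2<q<\frac2{K-1}$ such that $p:=\frac q{q-2}<\frac{2K}{K-1}$. Let $\lambda_1\ge\lambda_2>0$ be the singular values of $M=D_aG_{z,r}(a)$, which exists for a.e.\ $(z,a)$. We claim that, for $0<r\le1$ and a.e.\ $a$,
\begin{equation}\label{dist}
\int_{\D_\rho}\frac{\lambda_1}{\lambda_2}\,dA(z)\le C(K,\rho).
\end{equation}
For a unit vector $e$ we have $Me=\lim_{t\to0}\delta_rg_t(z)$, where $g_t=(\phi_{a+te}-\phi_a)/t\in\cQ_K$ and $|g_t(1)|=1$. By Lemma \ref{moments} and Fatou's lemma, the integrals of $|Me|^p$ and $|Me|^{-q}$ over $\D_\rho$ are bounded uniformly in $e$. Now $|Me|\le2\lambda_2$ on an arc of directions $e$ of length $\lambda_2/\lambda_1$. Integrating in $e$, we obtain
\[
\int_{\D_\rho}\big(\lambda_1^p+\lambda_1^{-1}\lambda_2^{1-q}\big)\,dA(z)\le C.
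\]
Young's inequality, with exponents $q-1$ and $\frac{q-1}{q-2}$, gives
\[
\frac{\lambda_1}{\lambda_2}=\big(\lambda_1^{-1}\lambda_2^{1-q}\big)^{\frac1{q-1}}\lambda_1^{\frac q{q-1}}\le\lambda_1^{-1}\lambda_2^{1-q}+\lambda_1^p,
\]
and \eqref{dist} follows. By the theorems of Fubini and Fatou, for a.e.\ $z$ and every $R$,
\begin{equation}\label{liminf}
\liminf_{r\to0}\int_{\D_R}\frac{\lambda_1}{\lambda_2}\,dA(a)<\infty .
\end{equation}

Fix such a $z$, for which (a) also holds, and suppose that $G_z(a)=G_z(b)$ with $a\ne b$. Choose $c$ with $2d:=|G_z(c)-G_z(a)|>0$, and let $R>|a|+|c|+|a-b|$. Write $G=G_{z,r}$ and $d_r=|G(a)-G(b)|$, so that $d_r\to0$.

For small $r$ and $d_r<s<d$, the Jordan curve $G^{-1}(\partial\D(G(a),s))$ encloses $a$ and $b$ but not $c$. It therefore meets the segment $[a,c]$ and has diameter at least $|a-b|$. So its part in $\D_R$ has length at least $|a-b|$. The Cauchy--Schwarz inequality on the circle $\partial\D(G(a),s)$, followed by integration in $s$, gives
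\[
\frac{|a-b|^2}{2\pi}\log\frac d{d_r}\le\int_{G(\D_R)}|DG^{-1}|^2=\int_{\D_R}\frac{\lambda_1}{\lambda_2}.
\]
This contradicts \eqref{liminf}. Hence $G_z$ is a proper continuous bijection of $\C$, and so a homeomorphism.
\end{proof}

\subsection{A degenerate field}
Let $K>1+\sqrt2$. We first build a random sequence of families of linear maps, and then realize it by a field. The idea is to stretch a thin rectangle of parameters lengthwise while flattening it. Each attempt may fail, but for $K>1+\sqrt2$ the gain in aspect ratio outweighs the risk.

Fix $\kappa$ and $k_1$ with $1+\sqrt2<\kappa<K$ and $\frac{\kappa-1}{\kappa+1}<k_1<k$. We identify $a=s+it$ with $(s,t)$. Let $\cT$ be the set of Lipschitz maps
\[
T(s,t)=(T_1(s),T_2(s,t)),\qquad T(0)=0,
\]
for which $T_1'$ and $\partial_tT_2$ have positive essential infima. These maps are bi-Lipschitz homeomorphisms of the plane, and $\cT$ is closed under sums.

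A \emph{state} is a pair $(X,Y)\in\cT\times\cT$ such that
\begin{equation}\label{state}
|(DX-DY)(DX+DY)^{-1}|\le k_1\qquad\text{a.e.}
\end{equation}
It stands for the linear maps $x+iy\mapsto X(a)x+iY(a)y$, whose $\partial_z$- and $\partial_{\zbar}$-derivatives are $\frac12(X+Y)(a)$ and $\frac12(X-Y)(a)$. By \eqref{state}, $(X-Y)\circ(X+Y)^{-1}$ is $k_1$-Lipschitz. That is,
\begin{equation}\label{twopoint}
|(X-Y)(a)-(X-Y)(b)|\le k_1|(X+Y)(a)-(X+Y)(b)|.
\end{equation}

We now choose small $\epsilon,\tau>0$ with two properties. First, $\theta:=1-\epsilon(\kappa-1)>0$ and
\begin{equation}\label{super}
\gamma:=\frac{1+\epsilon(1-1/\kappa)}{\theta}>(1+\epsilon)^2 .
\end{equation}
This is possible because $\gamma=1+\epsilon(\kappa-1/\kappa)+O(\epsilon^2)$ and $\kappa-1/\kappa>2$. Second,
\begin{equation}\label{matrix}
|(\alpha-\beta)M(2+(\alpha+\beta)M)^{-1}|\le k_1
\end{equation}
whenever $(\alpha,\beta)$ is one of $(0,1)$, $(0,-\epsilon)$, $(1,-\epsilon)$, $(-\epsilon,-\epsilon)$ and
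\begin{equation}\label{class}
M=\begin{pmatrix}m_1&0\\m_3&m_2\end{pmatrix},\qquad m_1,m_2\in[1/\kappa-1,\kappa-1],\quad|m_3|\le\tau .
\end{equation}
This is possible by continuity, since for $\epsilon=\tau=0$ the left side of \eqref{matrix} is at most $\frac{\kappa-1}{\kappa+1}$. Put $L=(\kappa-1)/\tau$.

Suppose that $(X,Y)$, $(X,Y+V)$ and $(X,Y-\epsilon V)$ are states. To \emph{split} $(X,Y)$ is to replace it by the second of these with probability $\frac\epsilon{1+\epsilon}$, and by the third with probability $\frac1{1+\epsilon}$. Splitting in the first component is defined in the same way.

A compact interval $I\subset(0,\infty)$ is \emph{active} for $(X,Y)$ if $X-Y$ is constant on $I\times\R$ and, for some $\lambda,\omega>0$ and $c\in\R$,
\[
X(s,t)=(\lambda s+c,\omega t)\qquad\text{on }I\times[-1,1].
\]
We call $\omega$ the \emph{height} of $I$, and $\varrho=\lambda|I|/\omega$ its \emph{ratio}.

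\begin{lem}\label{round}
Let $I$ be active, with height $\omega$ and ratio $\varrho>2L$. After at most two splittings we reach, with probability $(1+\epsilon)^{-2}$, a state with an active interval $I'\subset I$ of height $\theta\omega$ and ratio $\gamma(\varrho-2L)$. In every outcome, each active interval that does not overlap $I$ remains active, with the same height and ratio.
\end{lem}

\begin{proof}
Let $J=X_1(I)$, an interval of length $\varrho\omega$. Define
\[
\chi(w_1)=\min\Big\{1,\frac{\dist(w_1,\R\setminus J)}{L\omega}\Big\},\qquad
\psi(w_2)=\max\{-\omega,\min\{w_2,\omega\}\},
\]
\[
v(w_1,w_2)=\Big((1/\kappa-1)\,\big|J\cap(-\infty,w_1]\big|,\ (\kappa-1)\chi(w_1)\psi(w_2)\Big),
\]
and $V=v\circ X$. The matrix $Dv$ has the form \eqref{class} a.e. The map $V$ vanishes to the left of the strip $I\times\R$, and is a constant horizontal vector to the right of it.

For the four pairs $(\alpha,\beta)$ above, consider $(X+\alpha V,Y+\beta V)$. Outside the strip its derivatives are those of $(X,Y)$. Inside the strip $DX=DY$, so they equal $(1+\alpha M)DX$ and $(1+\beta M)DX$, where $M=Dv\circ X$. The diagonal entries of $1+\alpha M$ and $1+\beta M$ are at least $\min\{1/\kappa,\theta\}$. Together with \eqref{matrix}, this shows that all four pairs are states.

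Split $(X,Y)$ in the second component. If the outcome is $(X,Y-\epsilon V)$, split it in the first component, with the same $V$. With probability $(1+\epsilon)^{-2}$ we arrive at $(X-\epsilon V,Y-\epsilon V)$.

Let $I'=X_1^{-1}(\{\chi=1\})$, so that $X_1(I')$ has length $(\varrho-2L)\omega$. On $I'\times[-1,1]$, passing from $X$ to $X-\epsilon V$ multiplies the horizontal slope by $1+\epsilon(1-1/\kappa)$ and the vertical slope by $\theta$. The difference $X-Y$ is unchanged. This proves the first assertion. The second follows from the form of $V$ outside the strip.
\end{proof}

\noindent\emph{The branching process.}
By \eqref{super} we can fix $\gamma_1$ with $(1+\epsilon)^2<\gamma_1<\gamma$. Choose $\varrho_0$ so that $\gamma(\varrho-2L)\ge\gamma_1\varrho$ for all $\varrho\ge\varrho_0$, and choose $m$ so that
\[
N:=\lfloor\gamma_1^m\rfloor>(1+\epsilon)^{2m}.
\]
Given an active interval of ratio at least $\varrho_0$, apply Lemma \ref{round} $m$ times in succession, stopping at the first failure. With probability $(1+\epsilon)^{-2m}$ all attempts succeed. In that case, cut the resulting interval into $N$ equal parts and call them the \emph{children} of the given interval. They are active and have ratio at least $\varrho_0$. In case of failure there are no children.

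Start from $X=Y=\mathrm{id}$ and the interval $[1,1+\varrho_0]$. In each generation, treat all current intervals one after another. By the last assertion of Lemma \ref{round}, they do not affect each other. Their numbers form a Galton--Watson process with mean $N(1+\epsilon)^{-2m}>1$, which therefore survives forever with some probability $P>0$. The intervals of generation $n$ have height $\theta^{mn}$.

\begin{proof}[Proof of Theorem \ref{grad}\,(c)]
The possible histories of the process form a binary tree, and each generation involves only finitely many splittings. Enumerate the nodes that get split as $\nu_1,\nu_2,\dots$, generation by generation and with parents first.

Let $Q=(0,1)^2$. We start with $\phi_a(z)=az$ and modify this field inside $Q$, one splitting at a time. Each node $\nu$ receives an open set $U_\nu\subset Q$, and the root receives $Q$. When the node is created, its state $(X,Y)$ satisfies
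\begin{equation}\label{cell}
\partial_x\phi_a=X(a),\qquad\partial_y\phi_a=iY(a)\qquad\text{on }U_\nu,\text{ for all }a.
\end{equation}

\smallskip
\noindent\emph{Step 1: one splitting.}
Suppose that $\nu=\nu_j$ is split in the second component by $V$. Let $0<\delta_j\le2^{-j-1}$. Take finitely many disjoint closed squares in $U_\nu$, with sides parallel to the axes, that fill most of its measure. On each square $I_1\times I_2$, put
\[
\sigma(x,y)=\min\{\Lambda(y),\ \delta_j\dist(x,\partial I_1)\}.
\]
Here $\Lambda\ge0$ is a periodic sawtooth function with slopes $1$ and $-\epsilon$ that vanishes on $\partial I_2$. Put $\sigma=0$ outside the squares. Then $\sigma$ is Lipschitz, and a.e.\ its gradient is one of
\[
(0,1),\quad(0,-\epsilon),\quad(0,0),\quad(\pm\delta_j,0).
\]
If the squares fill enough of $U_\nu$ and the periods are small enough, the first two values are taken on open sets of measure at least $(1-\delta_j)\frac\epsilon{1+\epsilon}|U_\nu|$ and $(1-\delta_j)\frac1{1+\epsilon}|U_\nu|$. Assign these sets to the two successors of $\nu$, and replace $\phi_a$ by $\phi_a+iV(a)\sigma$. Then \eqref{cell} holds for the successors.

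At a.e.\ point of $U_\nu$, the new pair $(\partial_x\phi_a,-i\partial_y\phi_a)$ is either a state or $(X\pm i\delta_jV,Y)$. The map $V$ is Lipschitz and $X+Y$ is bi-Lipschitz. So for small $\delta_j$ the latter pair satisfies \eqref{twopoint} with $k$ in place of $k_1$. Hence the differences $\phi_a-\phi_b$ remain $K$-quasiregular. They equal $(a-b)z$ outside $Q$, so they are $K$-quasiconformal by (Q3). Since $V(0)=0$, we again have a $K$-field.

For a splitting in the first component, interchange $x$ and $y$ in the definition of $\sigma$ and add $V(a)\sigma$.

\smallskip
\noindent\emph{Step 2: the limit field.}
Let $\{\phi_a^n\}$ be the field obtained after $n$ generations. Fix $a$. The change in $D\phi_a$ at the $j$th splitting is supported in $U_{\nu_j}$ and has mean zero. All earlier changes are constant on $U_{\nu_j}$. Thus the changes are orthogonal in $L^2(Q)$. Their partial sums are bounded by (Q2), so $D\phi_a^n$ converges in $L^2(Q)$. By Lemma \ref{bilip}, the limits $\phi_a=\lim_n\phi_a^n$ form a $K$-field $\cF$, with $\phi_a(z)=az$ outside $Q$.

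Let $R=\varrho_0+3$, and take a finite $\delta$-net in $\D_R$. Applying \eqref{holder} to $\{\phi^n_a\}$ and to $\cF$, and using $L^2$-convergence at the points of the net, we get
\[
\limsup_{n\to\infty}\int_Q\sup_{|a|<R}|D\phi_a^n(z)-D\phi_a(z)|\,dA(z)\le C\delta^\beta
\]
for every $\delta>0$. Hence, along a subsequence and for a.e.\ $z\in Q$,
\begin{equation}\label{unif}
\partial_z\phi_a^n(z)\to F_z(a)\qquad\text{uniformly for }|a|<R.
\end{equation}

\smallskip
\noindent\emph{Step 3: collapse.}
Since $\prod_j(1-\delta_j)\ge\frac12$, the measure of each $U_\nu$ is at least half the probability of $\nu$. Let $E_n$ be the union of the sets $U_\nu$ over the outcomes of generation $n$ in which the process is still alive. Then $E_{n+1}\subset E_n$ and $|E_n|\ge P/2$. So $E=\bigcap_nE_n$ has positive measure.

A point $z\in E$ selects an infinite branch of the tree. Along it, the unions of the intervals of generation $n$ form a decreasing sequence of nonempty compact sets. Let $s$ belong to all of them. By \eqref{cell} and the definition of an active interval,
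\[
\partial_z\phi^n_{s+it}(z)-\partial_z\phi^n_s(z)=i\,\theta^{mn}t,\qquad|t|\le1 .
\]
By \eqref{unif}, for a.e.\ $z\in E$ the map $F_z$ is constant on the segment $[s-i,s+i]$.

Finally, $\cH=\cH_\cF$ has constant $k$ and vanishes for $z\notin Q$. It therefore satisfies \eqref{atinfty}. So it has the uniqueness property, and $\cF=\cF_\cH$.
\end{proof}

\begin{rem}\label{gap}
Let $K_*$ be the supremum of those $K$ for which the gradient map of every $K$-field is a homeomorphism for a.e.\ $z$. We have proved that
\[
\tfrac14(3+\sqrt{17})\le K_*\le1+\sqrt2,
\]
and we do not know the value of $K_*$. To obtain $K_*=1+\sqrt2$ it would suffice to prove \eqref{dist} for all $K<1+\sqrt2$. For two fixed directions $e,e'$, Lemma \ref{moments} does bound the integral of $|Me|/|Me'|$ in this range. The loss in our argument arises because the direction of least stretching varies with $z$. We also do not know whether $F_z$ must be onto when $K\ge1+\sqrt2$. By Theorem \ref{main}, neither question affects the recovery of the equation from the field.
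\end{rem}

\end{document}
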